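# A short proof that the edge density of 4-critical planar graphs has limit superior 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Feghali answered a question of Grünbaum by proving that $\limsup |E(G)|/|V(G)|=5/2$ over all 4-critical planar graphs $G$. Their proof attaches two chains of colouring gadgets to a lattice and then passes to a critical subgraph. We show that two vertices and six edges can replace all the gadgets, and that the resulting graph is itself 4-critical. We include the known short argument for the upper bound, so the proof of the theorem is self-contained.

## 1. Introduction

All graphs are finite and simple. A graph is *4-critical* if it has chromatic number 4 and every proper subgraph is 3-colourable. In 1988 Grünbaum [4] asked for the value of
$$L=\limsup_{|V(G)|\to\infty}\frac{|E(G)|}{|V(G)|},$$
where $G$ ranges over the 4-critical planar graphs. (The definition of criticality in [3] also allows isolated vertices. These only lower the ratio, so they do not affect $L$.)

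**Previous results.** Grünbaum [4] proved $L\ge 79/39$. Abbott and Zhou [1] proved $39/19\le L\le 11/4$. Koester [5] proved $L\le 5/2$, and Yao and Zhou [7] proved $L\ge 7/3$. Dvořák and Feghali [3] closed the gap.

**Theorem 1** (Dvořák and Feghali; upper bound by Koester). $L=5/2$.

To my knowledge, [3] contains the only previous proof that $L\ge 5/2$. It starts with a lattice whose top level is monochromatic in a 3-colouring if and only if its bottom level is. It then analyses five auxiliary graphs and assembles them into two chains of gadgets and a connecting gadget. Together these force exactly one of the two levels to be monochromatic. Finally, it shows that most lattice edges belong to every 4-critical subgraph of the result.

**What is new.** We obtain the lower bound from an explicit family of critical graphs.

**Theorem 2.** *For every $k\ge1$, the graph $G_k$ defined in Section 2 is planar and 4-critical. It has $2k^2+2k+3$ vertices and $5k^2+k+6$ edges.*

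The lattice in $G_k$ is that of Dvořák and Feghali, without its side vertices of degree two. A single column of its cells, with its colour-propagation property, appears earlier in [7, Lemma 2.1]. The new ingredients are the way the lattice is closed up and the colouring that proves criticality. They simplify the proof in three ways.

- There are no gadgets. We add only two vertices and six edges, attached at the four outer corners of the lattice.
- One colouring pattern, in which two entries vary, handles every lattice edge.
- The graph is itself critical, so there is no passage to an unspecified subgraph.

The idea is to compare two colours instead of testing two whole levels. One edge between the top corners forces the centres of all lattice cells to have the same colour. Deleting any lattice edge lets this colour change between the top and the bottom, and the four corners suffice to detect the change.

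## 2. The construction

Take a $k\times k$ board of square cells. Place a vertex at each grid point and at the centre of each cell. Join each centre to the four corners of its cell, and make every **vertical** side of a cell an edge. The horizontal sides are not edges. Call this graph the *board*.

Write $x_{i,j}$, for $0\le i,j\le k$, for the grid point on *level* $i$, counted from the top, and in *column* $j$, counted from the left. Each column is a path. For $1\le i\le k$, *row* $i$ consists of the cells between levels $i-1$ and $i$. Its centres are $y_{i,1},\dots,y_{i,k}$, where
$$y_{i,j}\ \text{ is adjacent to }\ x_{i-1,j-1},\ x_{i-1,j},\ x_{i,j-1},\ x_{i,j}.$$

Let $a=x_{0,0}$, $b=x_{0,k}$, $c=x_{k,0}$ and $d=x_{k,k}$ be the outer corners. The graph $G_k$ consists of the board, two new vertices $u$ and $v$, and the six edges
$$ab,\quad ua,\quad ub,\quad vc,\quad vd,\quad uv.$$

```
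          .-------------.
          |             |
.---------u---------.   |
|   .-----------.   |   |
|   |           |   |   |
'---a   o   o   b---'   |
    |\ /|\ /|\ /|       |
    | * | * | * |       |
    |/ \|/ \|/ \|       |
    o   o   o   o       |
    |\ /|\ /|\ /|       |
    | * | * | * |       |
    |/ \|/ \|/ \|       |
    o   o   o   o       |
    |\ /|\ /|\ /|       |
    | * | * | * |       |
    |/ \|/ \|/ \|       |
    c   o   o   d       |
    |           |       |
    '-----v-----'       |
          |             |
          '-------------'
```

*Figure 1. The graph $G_3$. Stars are centres of cells.*

The drawing in Figure 1 works for every $k$, so $G_k$ is planar. It has $(k+1)^2+k^2+2$ vertices and $k(k+1)+4k^2+6$ edges, as stated in Theorem 2.

## 3. Proof that $G_k$ is 4-critical

We use the colours $0,1,2$. In an assignment of colours to the vertices, call an edge *bad* if its ends have the same colour. We show that $G_k$ is not 3-colourable, and that each edge is the only bad edge of some assignment.

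### Step 1. The graph is not 3-colourable

Suppose that $G_k$ has a proper 3-colouring. Two consecutive centres in a row are both adjacent to both ends of the vertical edge between them, so they have the same colour. Hence all centres in any one row have the same colour.

Since $uab$ is a triangle, we may assume that $u$ has colour $0$ and that the two ends $a,b$ of level $0$ have colours $1$ and $2$.

If the two ends of level $i-1$ have colours $1$ and $2$ in some order, then the common colour of the centres in row $i$ must be $0$. The two ends of level $i$ then have colours $1$ and $2$ in the opposite order. By induction, $c$ and $d$ have colours $1$ and $2$ in some order. So $v$ has colour $0$ and $uv$ is bad, a contradiction.

### Step 2. Each edge of the board can be the only bad edge

Let $e$ be an edge in row $i$. The left–right reflection of the board extends to an automorphism of $G_k$ fixing $u$ and $v$. We may therefore assume that, for some $1\le j\le k$, the edge $e$ is one of the three in the following table. Choose $p$ and $q$ accordingly.

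| $e$ | position in the cell of $y_{i,j}$ | $p$ | $q$ |
|---|---|---|---|
| $y_{i,j}\,x_{i-1,j-1}$ | centre to top left | 2 | 1 |
| $y_{i,j}\,x_{i,j}$ | centre to bottom right | 1 | 1 |
| $x_{i-1,j}\,x_{i,j}$ | right side | 1 | 0 |

Colour row $i$ as follows.

```
column                j-1  j

level i-1      2   2   2   0   0   0
               |\ /|\ /|\ /|\ /|\ /|
           ... | 1 | 1 | p | 2 | 2 | ...
               |/ \|/ \|/ \|/ \|/ \|
level i        0   0   0   q   1   1
```

Explicitly, the triple $(x_{i-1,h},\,y_{i,h},\,x_{i,h})$ gets the colours
$$(2,1,0)\ \text{ if } h<j,\qquad (0,p,q)\ \text{ if } h=j,\qquad (0,2,1)\ \text{ if } h>j,$$
where the middle entry is omitted for $h=0$. In each of the three cases, $e$ is the only bad edge in row $i$.

Level $i-1$ uses only the colours $0$ and $2$. Continue each column upwards, alternating these two colours. Give colour $1$ to $u$ and to all centres above row $i$.

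Level $i$ uses only the colours $0$ and $1$. Continue each column downwards, alternating these two colours. Give colour $2$ to $v$ and to all centres below row $i$.

No edge in another row is bad, and no edge at $u$ or $v$ is bad. The two ends of level $i-1$ have different colours, so $a$ and $b$ do too. Thus $e$ is the only bad edge of $G_k$.

### Step 3. Each of the six added edges can be the only bad edge

Give colour $0$ to $v$ and to all centres. Colour each column alternately with $1$ and $2$. The colour at the top of each column can be chosen freely.

If $(a,b,u)$ gets the colours $(1,1,2)$, then $ab$ is the only bad edge.

If $(a,b,u)$ gets the colours $(1,2,0)$, then $uv$ is the only bad edge, and $c,d$ have colours $1,2$ in some order. In this assignment, recolouring $u$ with the colour of $a$ or of $b$ makes $ua$ or $ub$, respectively, the only bad edge. Recolouring $v$ instead, with the colour of $c$ or of $d$, does the same for $vc$ or $vd$.

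By Steps 2 and 3, $G_k-e$ is 3-colourable for every edge $e$. As $G_k$ has no isolated vertices, all its proper subgraphs are 3-colourable. Giving one end of the bad edge a fourth colour yields a proper 4-colouring, so $\chi(G_k)=4$ by Step 1. This proves Theorem 2. ∎

## 4. The upper bound

This section is not new and is included for completeness. The proposition is a slightly weaker form of Koester's bound [5]. The number of triangles in a 4-critical graph was bounded by Stiebitz [6]. We use the linear-independence argument of Abbott and Zhou [2], essentially in the planar form given in [8, Lemma 3.3].

**Proposition 3.** *A 4-critical planar graph $G$ with $n$ vertices and $m$ edges satisfies $2m\le 5n-7$.*

*Proof.* Being critical, $G$ is connected. Draw it in the plane with $f$ faces, of which $t$ are triangles. All other faces have length at least 4. We claim that $t\le n+1$.

Suppose that $t\ge n+2$, and choose $n+1$ triangular faces. The incidence vectors of their vertex sets are linearly dependent in $\mathbb F_2^{\,n}$. So there is a nonempty set $S$ of triangular faces, omitting at least one face, such that each vertex lies on an even number of members of $S$. Consequently
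$$\sum_{T\in S}|V(T)\cap X|\quad\text{is even for every }X\subseteq V(G).\tag{1}$$
Taking $X=V(G)$ shows that $|S|$ is even.

Since the dual graph is connected, some edge $e$ separates a face in $S$ from a face not in $S$. Take a 3-colouring of $G-e$. Both ends of $e$ lie in one colour class $X$, because $G$ is not 3-colourable. The member of $S$ containing $e$ has exactly two vertices in $X$, and every other member has exactly one. The sum in (1) is therefore $|S|+1$, which is odd. This contradiction proves the claim.

Counting edges around faces and applying Euler's formula, we get
$$2m\ \ge\ 3t+4(f-t)\ =\ 4f-t\ \ge\ 4(m-n+2)-(n+1).$$
This rearranges to $2m\le 5n-7$. ∎

**Proof of Theorem 1.** Proposition 3 gives $L\le 5/2$, and Theorem 2 gives
$$L\ \ge\ \lim_{k\to\infty}\frac{5k^2+k+6}{2k^2+2k+3}\ =\ \frac52. \qquad ∎$$
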